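\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\tz}{\mathbb{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title[Bound states and roughness of conical surfaces]{The bound states of an attractive conical surface measure its roughness}
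\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study three-dimensional Schr\"odinger operators whose interaction (a potential well, a $\delta$-potential or a pair of hard walls) is governed by the distance to an infinite conical surface. For smooth cross-sections the eigenvalues are known to accumulate at the threshold at a logarithmic rate which does not depend on the interaction. We treat all cross-sections with a H\"older continuous tangent. The counting function is at most logarithmic if and only if the geodesic curvature is square integrable. For every $p>0$ we give a necessary and sufficient geometric condition for the $p$-th powers of the binding energies to be summable. For homogeneously rough cross-sections we prove a power law with an explicit coefficient. The exponent of the accumulation is always independent of the interaction, while the coefficient is not.
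\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and earlier works}
In this paper we determine how the number of bound states created by an attractive conical surface depends on the regularity of the surface. Let $\Sigma$ be a simple closed curve on the unit sphere $\mathbb{S}^2$, let $S=\rz_+\Sigma$ be the cone over it, and let $d_S$ be the distance to $S$. A particle can be kept near $S$ by hard walls at $d_S=a$, by a $\delta$-interaction on $S$, or by a potential $v(d_S)$. In each case the essential spectrum starts at the ground-state energy $\eps_0$ of a one-dimensional operator, and one asks for the number $N(E)$ of eigenvalues below $\eps_0-E$ as $E\to0^+$.

For circular cones, infinitely many eigenvalues were found by Exner and Tater \cite{ET} for hard walls and by Behrndt, Exner and Lotoreichik \cite{BEL} for $\delta$-interactions. The rate of accumulation was computed in \cite{DOBR,LOB}. Ourmi\`eres-Bonafos and Pankrashkin \cite{OBP} treated both models for any $C^4$ cross-section other than a great circle and obtained
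\begin{equation}\label{loglaw}
N(E)\simeq k_S|\ln E|,\qquad E\to0^+,
\end{equation}
with $k_S>0$ determined by the length and the geodesic curvature of $\Sigma$. Egger, Kerner and Pankrashkin \cite{EKP} then showed that \eqref{loglaw} is universal: it holds with the same constant for a large class of potentials $v(d_S)$. Other smooth surfaces with rotationally symmetric ends are studied in \cite{KK}.

As pointed out in \cite{EKP}, some smoothness is indispensable, since the Fichera layer, whose cross-section has corners, has only finitely many eigenvalues below its essential spectrum \cite{DOBL}. We know of no published result for cross-sections which have a continuous tangent but unbounded curvature. This leaves three questions. At which regularity does the logarithmic behavior end? What replaces it? Does the universality survive? We answer them for all curves with a H\"older continuous tangent. In contrast with what the Fichera layer might suggest, roughness of this kind produces many more eigenvalues.

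\subsection{Main results}
All Hilbert spaces are real. For a semibounded operator $A$ we denote by $\cN_\lambda(A)$ the dimension of its spectral subspace for $(-\infty,\lambda)$.

Throughout, $\Sigma$ is a simple closed curve of class $C^{1,\gamma}$ for some $\gamma\in(0,1)$. Let $\ell$ be its length, $\tz=\rz/\ell\mathbb{Z}$, and $\Gamma:\tz\to\mathbb{S}^2$ an arc-length parametrization. Let $\be_1(s),\be_2(s)$, $s\in\rz$, be an orthonormal frame of the tangent plane of $\mathbb{S}^2$ at $\Gamma(s)$ which is parallel along $\Gamma$, i.e. $\be_i'=-(\be_i\cdot\Gamma')\Gamma$. The \emph{turning angle} $\Theta:\rz\to\rz$ is defined by
\[
\Gamma'=\cos\Theta\;\be_1+\sin\Theta\;\be_2 .
\]
It is H\"older continuous with exponent $\gamma$, and the geodesic curvature $\kappa=\Theta'$ is a distribution on $\tz$.

To cover the three models at once, fix $a\in(0,\infty]$, $\alpha\ge0$ and an even function $v\in L^1_{\rm loc}(\rz)$ bounded from below. Let $Q$ be the operator in $L^2(-a,a)$ given by the form
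\[
q[g]=\int_{-a}^a\big(g'^2+vg^2\big)\,\ud\tau-\alpha g(0)^2,\qquad
\cD(q)=\Big\{g\in H^1_0(-a,a):\int |v|g^2<\infty\Big\},
\]
and let $\eps_0$ be the bottom of its spectrum. If $a=\infty$ we assume $\eps_0<\liminf_{\tau\to\infty}v(\tau)$. Then $\eps_0$ is a simple isolated eigenvalue, and its normalized positive eigenfunction $\varphi$ is even.

Let $V=v(d_S)+w\in L^1_{\rm loc}(\rz^3)$, where $w$ is bounded and $w(x)=O(|x|^{-2})$ at infinity. Our operator $H$ acts in $L^2(\Omega)$, $\Omega=\{d_S<a\}$, and is given by the form
\[
\fh[u]=\int_\Omega\big(|\nabla u|^2+Vu^2\big)\,\ud x-\alpha\int_Su^2,\qquad
\cD(\fh)=\Big\{u\in H^1_0(\Omega):\int|V|u^2<\infty\Big\}.
\]
The case $a=\infty$, $\alpha=0$ is the model of \cite{EKP}, and $V=0$ gives the $\delta$-interactions and the Dirichlet layers of \cite{OBP}. We put $N(E)=\cN_{\eps_0-E}(H)$ and write the eigenvalues of $H$ below $\eps_0$ as $\eps_0-E_j$.

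Our first result locates the end of the logarithmic regime.

\begin{theorem}\label{thm1}
The essential spectrum of $H$ is $[\eps_0,\infty)$, and $N(E)=O(E^{1-1/\gamma})$ as $E\to0^+$. Moreover,
\begin{enumerate}
\item[(i)] if $\kappa\in L^2(\tz)$, then $N(E)=O(|\ln E|)$;
\item[(ii)] if $\kappa\notin L^2(\tz)$, then $N(E)/|\ln E|\to\infty$.
\end{enumerate}
\end{theorem}

Beyond this threshold, the accumulation is governed by the oscillation of the tangent at small scales. For $h>0$ and an arc $J\subset\tz$ put
\[
\beta_h(s)^2=\min_{c\in\rz}\frac1{2h}\int_{s-h}^{s+h}|\Theta(t)-c|^2\,\ud t,\qquad
\beta(J,h)^2=\frac1{|J|}\int_J\beta_h^2\,\ud s .
\]
These quantities are in the spirit of the $\beta$-numbers of Jones \cite{J}. For $p\ge0$ define
\[
\cB_p(h)=\frac1{h^2}\,\sup\sum_J|J|\,\beta(J,h)^{2+2p},
\]
where the supremum is taken over all finite, possibly empty, families of non-overlapping arcs with $|J|\,\beta(J,h)\ge h$. The whole circle counts as an arc.

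\begin{theorem}\label{thm2}
For every $p>0$,
\[
\sum_jE_j^{\,p}<\infty\quad\text{if and only if}\quad\sum_{n\ge1}\cB_p(2^{-n})<\infty .
\]
\end{theorem}

The condition on the right involves only the curve, so the following exponent is universal.

\begin{cor}\label{cor}
The number $p(\Sigma)=\limsup_{E\to0^+}\ln\big(1+N(E)\big)/|\ln E|$ does not depend on $a,\alpha,v,w$. If $\kappa$ belongs to none of the Sobolev spaces $H^{\gamma'-1}(\tz)$ with $\gamma'>\gamma$, then $p(\Sigma)=1/\gamma-1$.
\end{cor}

The H\"older exponent alone does not determine $p(\Sigma)$. A single singularity $\Theta(s)=|s|^\gamma$ with $\gamma<1/2$ gives $p(\Sigma)=(1-2\gamma)/(4\gamma)$, see Section~\ref{sec-ex}.

Exact asymptotics can be found when the roughness is spread evenly. We call $\Sigma$ \emph{homogeneously rough of order} $\sigma\in(0,1)$ if there is a continuous function $\varrho\ge0$ on $\tz$ such that for every $c>0$, uniformly in $s$,
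\begin{equation}\label{hom}
\frac1l\int_s^{s+l}|\Theta(t+y)-\Theta(t)|^2\,\ud t=\big(\varrho(s)+o(1)\big)\,y^{2\sigma},\qquad l=cy^{1-\sigma},\quad y\to0^+.
\end{equation}
Examples with $\varrho\not\equiv0$ exist for every $\sigma$, see Section~\ref{sec-ex}. The interaction enters through
\[
m_\sigma=\big\langle\varphi',(Q-\eps_0)^{-\sigma}\varphi'\big\rangle ,
\]
which is finite and positive because $\varphi'$ is odd, hence orthogonal to $\varphi$. We write $(2\sigma)!=\int_0^\infty y^{2\sigma}\ee^{-y}\,\ud y$.

\begin{theorem}\label{thm3}
If $\Sigma$ is homogeneously rough of order $\sigma$, then
\[
\lim_{E\to0^+}E^{1/\sigma-1}N(E)=\frac{\sigma}{8\pi(1-\sigma)}\Big(\frac{(2\sigma)!\,m_\sigma}{2}\Big)^{1/\sigma}\int_\tz\varrho^{1/\sigma}\,\ud s .
\]
\end{theorem}

This formula also explains the universality found in \cite{EKP}. Smooth curves correspond to $\sigma=1$. Since $(Q-\eps_0)(\tau\varphi)=-2\varphi'$, one has $m_1=1/4$ for every interaction, which is the Thomas--Reiche--Kuhn sum rule. There is no such identity for $\sigma<1$. For instance, $v(\tau)=\omega^2\tau^2$ on $\rz$ gives $m_\sigma=(2\omega)^{1-\sigma}/4$.

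The proofs in \cite{OBP,EKP} use normal coordinates, which do not exist around a rough cone. In each spherical shell we use instead a smoothed normal field, and we keep the exact signed distance to $S$ as the transverse variable. This is why no regularity of $v$ is needed. We arrive in Section~\ref{sec-red} at an operator on $\tz$ with an explicit potential, which is a local version of the second-order formulas known for weakly deformed strips, layers and planes \cite{DE,EKr,EKL}. The error is of the same order as this potential, but it is measured at a finer scale, and we remove it in Section~\ref{sec-low} by an iteration over scales. We do not treat corners or curves which are merely $C^1$, and in case (i) of Theorem~\ref{thm1} we prove only the stated upper bound.

\section{Preliminaries on one-dimensional operators}\label{sec-prep}

We use parameters $\eps>0$ (small), $\eta\in(0,1]$, $R$ (large) and a scale $h$ with
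\begin{equation}\label{range}
\eta\le Rh\le2 .
\end{equation}
The constants $c,C>0$, and those implied by $O(\cdot)$, do not depend on these parameters, while $C_\eps$ may depend on $\eps$. The symbol $o(1)$ refers to $R\to\infty$ with $\eps,\eta$ fixed, and is uniform in $h$. We abbreviate $\partial=R^{-1}\partial_s$.

\subsection{The transverse operator}
Let $A=Q-\eps_0$, let $\fa$ be its form, and put $\|g\|_1^2=\int\big(g'^2+(1+|v|)g^2\big)\,\ud\tau$. Since $\eps_0$ is simple and isolated,
\begin{equation}\label{gap}
\fa[g]\ge c\|g\|_1^2\quad\text{for all }g\in\cD(q),\ g\perp\varphi .
\end{equation}
The standard Agmon estimate (cf. \cite[Sec.~2]{EKP}) gives
\begin{equation}\label{agmon}
\int_{|\tau|>b}(1+\tau^2)\big(\varphi'^2+(1+|v|)\varphi^2\big)\,\ud\tau\le C\ee^{-cb},\qquad b\ge0 .
\end{equation}
Put $\fb[g_1,g_2]=\int\tau\big(g_1'g_2'+(v-\eps_0)g_1g_2\big)\,\ud\tau$. By parity, and by the equation $\fa[\varphi,\tau g]=0$,
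\begin{equation}\label{bform}
\fb[\varphi]=0,\qquad\fb[\varphi,g]=-\langle\varphi',g\rangle\quad\text{if }g,\tau g\in\cD(q).
\end{equation}
We denote by $\mu$ the spectral measure of $A$ for the vector $\varphi'$. It is finite, non-zero and supported in $[c,\infty)$, and $m_\sigma=\int\lambda^{-\sigma}\,\ud\mu(\lambda)$.

\subsection{Operators on the circle}
For $p\ge0$ and a Schr\"odinger operator $L$ on $\tz$, let $\cR_p(L)=\sum|\lambda_i|^{p+1/2}$, the sum being over the negative eigenvalues of $L$. The inequality $\cN_{-2E}(L_1+L_2)\le\cN_{-E}(L_1)+\cN_{-E}(L_2)$ implies
\begin{equation}\label{subadd}
\cR_p(L_1+L_2)\le C\big(\cR_p(L_1)+\cR_p(L_2)\big).
\end{equation}
For a continuous function $Y\ge0$ on $\tz$ put
\[
F_p(Y)=\sup\sum_J|J|^{-p}\Big(\int_JY\Big)^{1+p},
\]
the supremum being over finite families of non-overlapping arcs with $|J|\int_JY\ge1$. Directly from the definitions,
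\begin{equation}\label{Fprop}
F_p(\eta^2Y)\le\eta^{2+2p}F_p(Y),\qquad
\cB_p(h)=h^{2p}F_p(P_h),\quad\text{where }P_h=h^{-2}\beta_h^2 .
\end{equation}
Estimates of the following type, based on stopping intervals, are known on the line, see e.g. \cite{NW}. We give a proof of the version we need.

\begin{prop}\label{prop-circle}
For every $p\ge0$ and $B>0$, the ratio of $\cR_p(-\partial_s^2-BY)+1$ and $F_p(Y)+1$ lies between two positive constants independent of $Y$.
\end{prop}

\begin{proof}
Write $\cR(B)=\cR_p(-\partial_s^2-BY)$. Call an arc $\Lambda$-critical if $|J|\int_JY=\Lambda$, and let $G_\Lambda$ be the supremum of $\sum|J|^{-1-2p}$ over non-overlapping families of such arcs. Any arc $I$ with $|I|\int_IY\ge\Lambda$ is covered by finitely many $\Lambda$-critical subarcs, all but one of which are non-overlapping. Indeed, cut off critical arcs from the left as long as possible, and add one critical arc ending at the right endpoint.

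(a) \emph{For all $B,\Lambda>0$ one has $\cR(B)\le C_{B,\Lambda}(G_\Lambda+1)$.} Consider the Neumann operator $-\partial_s^2-2BY$ on an arc with $|J|\int_JY\le\Lambda$. After scaling $J$ to unit length, the potential has integral at most $2B\Lambda$. Hence this operator has at most $C_{B,\Lambda}$ negative eigenvalues, all above $-C_{B,\Lambda}|J|^{-2}$. This settles the case $\ell\int_\tz Y<\Lambda$. Otherwise cover $\tz$ as above. For $E\ge0$,
\[
\int_\tz\big(f'^2-BYf^2+Ef^2\big)\ge\frac12\sum_J\int_J\big(f'^2-2BYf^2+Ef^2\big),
\]
and the claim follows from the min-max principle.

(b) \emph{If $B\Lambda\ge4$, then $G_\Lambda\le C(\cR(B)+1)$.} Take a non-overlapping family of $\Lambda$-critical arcs. Those longer than $\ell/3$ contribute at most $C$. Go through the others in order of increasing length, and retain $J$ if the concentric arc $3J$ does not meet $3J'$ for any $J'$ retained before. A retained arc $J'$ excludes at most $C$ arcs with length in $[2^i|J'|,2^{i+1}|J'|)$, for each $i\ge0$. So the retained arcs carry a fixed fraction of the sum. The piecewise linear function which equals $1$ on $J$ and vanishes outside $3J$ has Rayleigh quotient at most $-\frac23|J|^{-2}$, and for retained arcs these functions have disjoint supports.

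(c) \emph{One has $G_1\le F_p(Y)\le CG_1$.} The first inequality is clear. If $I$ is covered by $1$-critical subarcs $J_i$ as above, H\"older's inequality gives
\[
\int_IY\le\sum_i|J_i|^{-1}\le(2|I|)^{p/(1+p)}\Big(\sum_i|J_i|^{-1-2p}\Big)^{1/(1+p)},
\]
which yields the second one.

The upper bound for $\cR(B)$ follows from (a) and (c). For the lower bound, use (c), (b), (a), (b) in turn to bound $F_p(Y)+1$ by constant multiples of $G_1+1$, $\cR(4)+1$, $G_{4/B}+1$ and $\cR(B)+1$.
\end{proof}

\subsection{The effective potential}
For a function $\Xi$ on $\rz$ with $\ell$-periodic increments define
\begin{equation}\label{defW}
\begin{split}
K_\pm(s,\lambda)&=\int_0^\infty\ee^{-y}\Big[\Xi\Big(s\pm\frac y{R\sqrt\lambda}\Big)-\Xi(s)\Big]\,\ud y,\\
W_R[\Xi](s)&=\frac12\int\big(K_+^2+K_-^2\big)\,\ud\mu(\lambda).
\end{split}
\end{equation}
Our effective potential is $W_R=W_R[\Theta]$.

Let $\Theta_h$ be the convolution of $\Theta$ with a standard mollifier supported in $[-h/4,h/4]$, and put
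\[
\psi=\Theta-\Theta_h,\qquad k=\Theta_h',\qquad
\theta(s)=h+\sup_{0<y\le h/4}\frac1y\int_{s-y}^{s+y}|\Theta(t)-\Theta_h(s)|\,\ud t .
\]
These three functions are periodic, and the H\"older condition gives
\begin{equation}\label{sup}
|\psi|\le\theta\le Ch^\gamma,\quad\beta_h\le Ch^\gamma,\quad|k|\le Ch^{\gamma-1},\quad W_R+W_R[\Theta_h]\le CR^{-2\gamma}.
\end{equation}

For non-negative functions $Y_1,Y_2$ on $\tz$ depending on the parameters, we write $Y_1\preceq Y_2$ if
\[
\int_\tz Y_1f^2\le C\int_\tz Y_2f^2+o(1)\int_\tz(\partial f)^2\quad\text{for all }f\in H^1(\tz).
\]

\begin{prop}\label{prop-comp}
Under \eqref{range} one has $\theta^2+W_R[\psi]\preceq\beta_h^2+R^{-2}$. If $1\le Rh\le2$, then also $W_R\preceq\beta_h^2\preceq W_R$.
\end{prop}

\begin{proof}
Suppose that $0\le Y\le o(1)$ and $\widetilde Y=\int Y(\cdot+y/R)\,\ud\pi(y)$, where $\pi$ is a probability measure with second moment at most $C$. Then
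\begin{equation}\label{aver}
Y\preceq\widetilde Y\preceq Y,
\end{equation}
because $f(s\pm y/R)^2\le2f(s)^2+2|f(s\pm y/R)-f(s)|^2$ and $\|f(\cdot\pm y/R)-f\|\le|y|\,\|\partial f\|$. In particular this applies to the mean $\overline Y(s)$ of $Y$ over $[s-h/2,s+h/2]$.

On that interval, for any constant $c_0$, the function $\theta-h$ is bounded by $C$ times the Hardy--Littlewood maximal function of $(\Theta-c_0)\mathbf 1_{[s-h,s+h]}$. The maximal theorem gives $\overline{\theta^2}\le C(h^2+\beta_h^2)$. Next, $W_R[\psi]$ is bounded by $C$ times an average of translates of $\psi^2\le\theta^2$ as in \eqref{aver}. This proves the first claim.

Now let $1\le Rh\le2$ and $D_y(s)=|\Theta(s+y)-\Theta(s)|^2$. For $|y|\le h/2$ one has $\overline{D_y}\le8\beta_h^2$. Splitting a longer increment into equal steps, we see that $\overline{D_{y/R}}$ is at most $C(1+y^2)$ times an average of translates of $\beta_h^2$ by at most $|y|/R$. Since $K_\pm^2\le\int_0^\infty\ee^{-y}D_{\pm y/(R\sqrt\lambda)}\,\ud y$, we obtain $W_R\preceq\beta_h^2$ from \eqref{aver}.

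Conversely, $\partial(\Theta+K_+)=\sqrt\lambda\,K_+$. Writing $\Theta=(\Theta+K_+)-K_+$ and using the Poincar\'e inequality, we get
\[
\beta_h(s)^2\le C(1+\lambda)\,\frac1{2h}\int_{s-h}^{s+h}K_+(t,\lambda)^2\,\ud t .
\]
Divide by $1+\lambda$, integrate with respect to $\mu$, and use \eqref{aver} once more.
\end{proof}

Finally, let $\widehat\kappa_m$ be the coefficients of $\kappa$ in the orthonormal Fourier basis of $L^2(\tz)$, and $\xi_m=2\pi m/\ell$. Parseval's identity gives
\begin{equation}\label{fourier}
\int_\tz P_h\,\ud s=\sum_m|\widehat\kappa_m|^2\,\frac1{(\xi_mh)^2}\Big(1-\frac{\sin^2\xi_mh}{(\xi_mh)^2}\Big)\asymp\sum_m\frac{|\widehat\kappa_m|^2}{1+m^2h^2},
\end{equation}
where the weight at $m=0$ is understood as its limit $1/3$. The last sum increases to $\|\kappa\|_{L^2}^2\in[0,\infty]$ as $h$ decreases to $0$.

\section{Reduction to the cross-section}\label{sec-red}

Let $H_R^N$ and $H_R^D$ be the operators given by the form $\fh$ in the shell $R<|x|<(1+\eps)R$, with Neumann and Dirichlet conditions on the two spheres, respectively. The aim of this section is the following comparison.

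\begin{prop}\label{prop-red}
There are constants $C$ and $C_\eps$ with the following property. Put
\[
L^\pm_{R,h}=-\partial^2-(1\pm C\eps)W_R\mp C_\eps\big(\beta_h^2+R^{-2}\big)\quad\text{in }L^2(\tz),
\]
and let $M^\pm_{R,h}=-\partial_r^2+L^\pm_{R,h}$ on $(R,(1+\eps)R)\times\tz$, with Neumann conditions for $M^+$ and Dirichlet conditions for $M^-$. If $\eps$ is small, $R\ge R_*(\eps,\eta)$ and \eqref{range} holds, then for all $E>0$
\[
\cN_{\eps_0-E}(H_R^N)\le\cN_{-E}(M^+_{R,h}),\qquad\cN_{\eps_0-E}(H_R^D)\ge\cN_{-E}(M^-_{R,h}).
\]
\end{prop}

Put $R_i=(1+\eps)^i$ and choose for each $i$ a scale $h_i$ as in \eqref{range}. The Neumann problem in a ball has a compact resolvent. Dirichlet--Neumann bracketing therefore gives, for any large $i_0$,
\begin{equation}\label{bracket}
\sum_{i\ge i_0}\cN_{-E}(M^-_{R_i,h_i})\le N(E)\le N_0+\sum_{i\ge i_0}\cN_{-E}(M^+_{R_i,h_i}),
\end{equation}
with $N_0$ independent of $E$.

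\subsection{Coordinates near a rough cone}
Define the periodic $C^1$ vector fields
\[
\be=\cos\Theta_h\,\be_1+\sin\Theta_h\,\be_2,\qquad\bn=-\sin\Theta_h\,\be_1+\cos\Theta_h\,\be_2,
\]
and put $X(s,t)=\cos t\;\Gamma(s)+\sin t\;\bn(s)$. We have $\Gamma'=\cos\psi\;\be+\sin\psi\;\bn$ and $\bn'=-k\be-\sin\psi\;\Gamma$. Hence $\be$ and $\partial_tX$ form an orthonormal basis of the tangent plane at $X$, and
\begin{equation}\label{dX}
\partial_sX=j\,\be+\sin\psi\;\partial_tX,\qquad j=\cos\psi\cos t-k\sin t .
\end{equation}
Set $b=R^{\gamma/3}$ and $t_0=4b/R$. By \eqref{sup}, $(1+|k|)t_0=o(1)$, so $j=1+o(1)$ for $|t|\le t_0$.

\begin{lemma}\label{lem-geo}
For large $R$, the map $X$ is a diffeomorphism of $\tz\times(-t_0,t_0)$ onto an open set which contains all points of $\mathbb{S}^2$ at distance less than $3b/R$ from $\Sigma$. The signed spherical distance $\vartheta=\sgn(t)\dist(X(s,t),\Sigma)$ satisfies, almost everywhere,
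\[
\be\cdot\nabla\vartheta=O(\theta(s)),\qquad\partial_t\vartheta=1+O(\theta(s)^2),\qquad\vartheta=t\big(1+O(\theta(s)^2)\big).
\]
\end{lemma}

\begin{proof}
By \eqref{dX}, $X$ is a local diffeomorphism. If $X(s,t)=X(s',t')$, then $|s-s'|\le Ct_0$, because $\Gamma$ is a $C^1$ embedding. In this range the function $\be(s)\cdot X(\cdot,t')$ has derivative $1+o(1)$, and it vanishes both at $s$ and at $s'$. So $s=s'$ and $t=t'$.

Let $\omega=X(s,t)$ with $0<|t|\le t_0$, and let $P=\Gamma(s+y)$ be a point of $\Sigma$ nearest to $\omega$. We may take $|y|\le Ct_0$, and then $|y|\le2|P-\Gamma(s)|$. The inequality $\omega\cdot P\ge\omega\cdot\Gamma(s)$ reads
\[
\tfrac12\cos t\;|P-\Gamma(s)|^2\le\sin t\;\bn(s)\cdot\big(P-\Gamma(s)\big).
\]
Since $\bn(s)\cdot\Gamma'(s')=\sin\big(\Theta(s')-\Theta_h(s)\big)+O(|s'-s|)$, it follows that
\[
y^2\le C|t|\,\Big|\int_s^{s+y}\big(|\Theta(s')-\Theta_h(s)|+|y|\big)\,\ud s'\Big| .
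\]
The H\"older condition first gives $|y|\le Ct_0^{1+\gamma}=o(1)\,h$. Then the definition of $\theta$ applies and gives
\[
|P-\Gamma(s)|\le|y|\le C|t|\,\theta(s).
\]
In particular $\dist(X(s,\pm t_0),\Sigma)=t_0(1+o(1))$. A shortest geodesic of length less than $3b/R$ from a point to $\Sigma$ thus never meets the boundary of the image of $X$, which proves the claim about the image.

At a point of differentiability, $-\sgn(t)\nabla\vartheta$ is the normalized projection of $P$ onto the tangent plane at $\omega$. The projection of $\Gamma(s)$ onto this plane is $-\sin t\;\partial_tX$. Hence $|\nabla\vartheta-\partial_tX|\le C\theta(s)$. As $|\nabla\vartheta|=1$, this gives the first two estimates. The third follows by integration in $t$.
\end{proof}

For $x=rX(s,t)$ put $\tau=r\sin\vartheta$, so that $|\tau|=d_S(x)$. By the lemma, $(r,s,\tau)$ are bi-Lipschitz coordinates on the part of the shell where $d_S\le b$. The surface measure on $S=\{\tau=0\}$ is exactly $r\,\ud r\,\ud s$. The volume element is $r\mathcal J\,\ud r\,\ud s\,\ud\tau$ with
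\begin{equation}\label{jac}
\mathcal J=\frac j{\partial_t\vartheta\,\cos\vartheta}=1-\frac{k\tau}r+O\Big(\theta^2+\frac{\tau^2}{R^2}\Big).
\end{equation}
The spherical gradient of $s$ is $\be/j$. Hence, for $u(x)=U(r,s,\tau)$,
\begin{equation}\label{grad}
|\nabla u|^2=U_r^2+\frac{U_s^2}{r^2j^2}+U_\tau^2+\frac{2\tau}r\,U_rU_\tau+\frac{2\cos\vartheta\;\be\cdot\nabla\vartheta}{rj}\,U_sU_\tau .
\end{equation}

\subsection{The model form}
In the rest of this section $\nabla f=(\partial_rf,\partial f)$ for functions of $(r,s)$. Integrals without a differential are taken with respect to $\ud r\,\ud s$ over $(R,(1+\eps)R)\times\tz$, and norms and scalar products inside them refer to the variable $\tau$.

Let $u$ vanish for $d_S\ge b$. Extend $U$ by zero and write
\[
U=f(r,s)\,\varphi(\tau)+g(r,s,\tau),\qquad g(r,s,\cdot)\perp\varphi .
\]
With $K=k/R=\partial\Theta_h$ define
\[
\fm[f,g]=\int\Big(|\nabla f|^2+\|\nabla g\|^2+\fa[g]+2Kf\langle\varphi',g\rangle\Big).
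\]

\begin{lemma}\label{lem-model}
For large $R$ one has $\|u\|^2=(1+O(\eps))\,R\int(f^2+\|g\|^2)$ and
\begin{multline}\label{model}
\Big|R^{-1}\big(\fh[u]-\eps_0\|u\|^2\big)-\fm[f,g]\Big|\\
\le\int\Big(C\eps\big(|\nabla f|^2+\|\nabla g\|^2+\fa[g]\big)+C_\eps\big(\theta^2+R^{-2}\big)f^2\Big).
\end{multline}
\end{lemma}

\begin{proof}
The first claim follows from $\mathcal J=1+o(1)$. Insert \eqref{jac} and \eqref{grad} into $\fh$, and apply the Cauchy--Schwarz inequality to the two mixed terms in \eqref{grad}. This shows that $R^{-1}(\fh[u]-\eps_0\|u\|^2)$ differs from
\[
\int\Big(\|\nabla U\|^2+\frac rR\,\fa[U]-K\,\fb[U]\Big)
\]
by at most
\[
\int\Big(C\eps\|\nabla U\|^2+C_\eps\int_{|\tau|<b}\Big(\theta^2+\frac{1+\tau^2}{R^2}\Big)\big(U_\tau^2+(1+|v|)U^2\big)\,\ud\tau\Big).
\]
By \eqref{agmon}, the inner integral is at most $C(\theta^2+R^{-2})f^2+o(1)\|g\|_1^2$. Further, $\|\nabla U\|^2=|\nabla f|^2+\|\nabla g\|^2$, $\fa[U]=\fa[g]\ge0$ and $r/R=1+O(\eps)$. By \eqref{bform}, $\fb[U]=-2f\langle\varphi',g\rangle+\fb[g]$. For $|\tau|>b$ the function $g=-f\varphi$ is even in $\tau$ and contributes nothing to $\fb[g]$. So $|K\,\fb[g]|\le C|K|b\|g\|_1^2=o(1)\|g\|_1^2$. It remains to use \eqref{gap}.
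\end{proof}

\subsection{Proof of Proposition~\ref{prop-red}}
Take $K_\pm$ from \eqref{defW} with $\Xi=\Theta_h$. They satisfy $\partial K_\pm=\pm\sqrt\lambda K_\pm-K$. Hence the periodic function $z=(K_+-K_-)/(2\sqrt\lambda)$ satisfies
\[
\partial z=\tfrac12(K_++K_-),\qquad(\lambda-\partial^2)z=K,\qquad\lambda z^2+(\partial z)^2=\tfrac12(K_+^2+K_-^2).
\]
Define $Z(s)=z(s,A)\varphi'$ by the spectral theorem. It is odd in $\tau$, it solves $(A-\partial^2)Z=K\varphi'$, and
\[
\fa[Z]+\|\partial Z\|^2=W_R[\Theta_h]=:\widetilde W=o(1),\qquad\|Z\|^2\le C\widetilde W .
\]
Testing the equation for $Z$ with $fg$ gives
\begin{equation}\label{cross}
\int Kf\langle\varphi',g\rangle=\int\Big(f\,\fa[Z,g]+f\langle\partial Z,\partial g\rangle+\partial f\,\langle\partial Z,g\rangle\Big).
\end{equation}
Let $\chi,\widetilde\chi$ be smooth even functions of $\tau/b$ with $\chi^2+\widetilde\chi^2=1$, $\chi=1$ for $|\tau|\le b/2$ and $\chi=0$ for $|\tau|\ge b$. We regard them also as functions of $d_S/b$.

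\emph{The Neumann problem.} Given $u$ in the form domain, let $f,g$ be associated with $\chi u$. The IMS formula splits $\fh[u]$ into $\fh[\chi u]+\fh[\widetilde\chi u]$, with an error at most $Cb^{-2}\int_{d_S\ge b/2}\big((\chi u)^2+(\widetilde\chi u)^2\big)\,\ud x$. On the support of $\widetilde\chi u$ one has $V\ge\eps_0+c$, and this absorbs the part of the error containing $\widetilde\chi u$. By \eqref{agmon}, the other part is at most $R\int\big(R^{-2}f^2+o(1)\|g\|^2\big)$, which is absorbed by the right-hand side of \eqref{model}.

For any fixed $C'$ and small $\eps$, formula \eqref{cross} and the Cauchy--Schwarz inequality bound $2|\int Kf\langle\varphi',g\rangle|$ by
\[
\int\Big((1-C'\eps)\big(\fa[g]+\|\partial g\|^2\big)+\frac{\widetilde Wf^2}{1-C'\eps}+o(1)\big((\partial f)^2+\|g\|^2\big)\Big).
\]
We take $C'$ large enough to cover the errors containing $g$. Lemma~\ref{lem-model} then yields
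\begin{multline}\label{lowform}
R^{-1}\big(\fh[u]-(\eps_0-E)\|u\|^2\big)\\
\ge\int\Big((1-C\eps)\big(|\nabla f|^2+Ef^2\big)-(1+C\eps)\widetilde Wf^2-C_\eps(\theta^2+R^{-2})f^2\Big).
\end{multline}

\emph{The Dirichlet problem.} Given $f\in H^1$ vanishing at both ends of the cylinder, take $U=\chi f(\varphi-Z)$. Formula \eqref{cross} with $g=-fZ$ gives
\[
\fm[f,-fZ]=\int\Big((1+\|Z\|^2)|\nabla f|^2-\widetilde Wf^2-2f\,\partial f\,\langle Z,\partial Z\rangle\Big),
\]
and the last term is at most $o(1)\big((\partial f)^2+\widetilde Wf^2\big)$ in absolute value.

We check that the cut-off is harmless. By \eqref{agmon}, $\chi\varphi=c_b\varphi+g_b$ with $g_b\perp\varphi$ even and $|c_b-1|+\|g_b\|_1\le C\ee^{-cb}$. As $\chi Z$ is odd, the two components of $U$ are $c_bf$ and $f(g_b-\chi Z)$. Moreover,
\begin{gather*}
\|\nabla(f\chi Z)\|\le\|\nabla(fZ)\|,\qquad\fa[\chi Z]\le\fa[Z]+Cb^{-2}\|Z\|^2,\\
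|\langle\varphi',\chi Z-Z\rangle|\le C\ee^{-cb},
\end{gather*}
where the second inequality follows from the IMS formula and $\fa\ge0$. So Lemma~\ref{lem-model} gives
\begin{multline}\label{upform}
R^{-1}\big(\fh[u]-(\eps_0-E)\|u\|^2\big)\\
\le\int\Big((1+C\eps)\big(|\nabla f|^2+Ef^2\big)-(1-C\eps)\widetilde Wf^2+C_\eps(\theta^2+R^{-2})f^2\Big).
\end{multline}

\emph{Conclusion.} The expression $W_R[\Xi](s)$ is a non-negative quadratic form in $\Xi$, and $\Theta_h=\Theta-\psi$. Hence $|\widetilde W-W_R|\le\eps W_R+C_\eps W_R[\psi]$. By Proposition~\ref{prop-comp} we may therefore replace $\widetilde W$ by $W_R$ and $\theta^2$ by $\beta_h^2$ in \eqref{lowform} and \eqref{upform}, after enlarging $C$ and $C_\eps$. Now divide the two inequalities by $1\mp C\eps$. By \eqref{lowform}, the linear map $u\mapsto f$ sends any subspace on which $H_R^N<\eps_0-E$ injectively to a subspace on which $M^+_{R,h}<-E$. By \eqref{upform}, the map $f\mapsto u$ does the same for $M^-_{R,h}$ and $H^D_R$. The min-max principle finishes the proof.\qed

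\section{Proof of Theorems~\ref{thm1} and \ref{thm2}: Upper bounds}\label{sec-up}

In this section and the next we fix a small $\eps$ such that $2$ is an integer power of $1+\eps$. Constants may now depend on $\eps$ and $p$, but still not on $\eta$.

For $R=R_i\in[2^n,2^{n+1})$ take $h=2^{-n}$. By Proposition~\ref{prop-comp},
\[
R^2L^+_{R,h}\ge-\tfrac12\partial_s^2-C(P_h+1).
\]
The eigenvalues of $R^2M^+_{R,h}$ are $(\pi m/\eps)^2+\lambda$, where $m\ge0$ is an integer and $\lambda$ is an eigenvalue of $R^2L^+_{R,h}$. For a given $\lambda<0$, the $p$-th powers of the moduli of the negative ones sum to at most $C(1+|\lambda|)^{p+1/2}$. By \eqref{subadd} and Proposition~\ref{prop-circle}, the negative eigenvalues $\lambda'$ of $M^+_{R,h}$ thus satisfy, for every $p\ge0$,
\begin{equation}\label{shellup}
\sum|\lambda'|^p\le CR^{-2p}\,\cR_p\big(R^2L^+_{R,h}-1\big)\le C\big(\cB_p(h)+h^{2p}\big).
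\end{equation}
For $p=0$ the left-hand side is the number of negative eigenvalues. Each $n$ corresponds to a bounded number of shells.

By \eqref{sup}, $\cB_0(h)\le Ch^{2\gamma-2}$ and $M^+_{R,h}\ge-CR^{-2\gamma}$. So only the shells with $R\le CE^{-1/(2\gamma)}$ contribute to the upper bound in \eqref{bracket}, and $N(E)=O(E^{1-1/\gamma})$. In particular, the spectrum below $\eps_0$ is discrete.

If $\kappa\in L^2(\tz)$, then $\cB_0(h)\le\int_\tz P_h\le C$ by \eqref{fourier}. Hence $\cR_0(R^2L^+_{R,h}-1)\le C$, so that $M^+_{R,h}$ has at most $C$ negative eigenvalues, all above $-CR^{-2}$. Only $O(|\ln E|)$ shells contribute, which proves Theorem~\ref{thm1}(i).

Finally, $\sum_jE_j^p=p\int_0^\infty N(E)E^{p-1}\,\ud E$ for $p>0$. As $H$ is semibounded, \eqref{bracket} and \eqref{shellup} prove the ``if'' part of Theorem~\ref{thm2}.

\section{Proof of Theorems~\ref{thm1} and \ref{thm2}: Lower bounds}\label{sec-low}

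Let $p\ge0$, and let $\eta$ be a power of $1/2$ to be chosen below. For $h=2^{-n}$ with $n\ge n_0(\eta)$, we use the shell with $R=1/h$ and the \emph{finer} smoothing scale $\eta h$. Put
\[
L_h=R^2L^-_{R,\eta h}+2\pi^2/\eps^2,\qquad T_p(h)=\cR_p(L_h).
\]
Let $-\lambda<0$ be an eigenvalue of $L_h$ and $\widetilde\lambda=\lambda+2\pi^2/\eps^2$. Then $R^2M^-_{R,\eta h}$ has the eigenvalues $(\pi m/\eps)^2-\widetilde\lambda$, $m\ge1$. At least $c\sqrt\lambda$ of them are less than or equal to $-\widetilde\lambda/2$, and $\widetilde\lambda/2>\max\{1,\lambda/2\}$. So \eqref{bracket} gives, with sums over $h=2^{-n}$, $n\ge n_0$,
\begin{equation}\label{lowsum}
\sum_jE_j^p\ge c\sum_hh^{2p}T_p(h)\quad(p>0),\qquad N(E)\ge c\sum_{h^2\ge E}T_0(h).
\end{equation}

Next we compare $T_p$ with the geometry. Since $\beta_h^2\preceq W_R$ and $R^2\beta_{\eta h}^2=\eta^2P_{\eta h}$, we have $L_h\le-2\partial_s^2-cP_h+C(\eta^2P_{\eta h}+1)$. Equivalently,
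\[
-3\partial_s^2-cP_h\ge L_h+\big(-\partial_s^2-C\eta^2P_{\eta h}-C\big).
\]
By \eqref{subadd} and Proposition~\ref{prop-circle}, $F_p(P_h)\le C\big(T_p(h)+1+F_p(\eta^2P_{\eta h})\big)$. In view of \eqref{Fprop}, this gives the basic recursion
\begin{equation}\label{rec}
\cB_p(h)\le C_1h^{2p}\big(T_p(h)+1\big)+C_1\eta^2\,\cB_p(\eta h),
\end{equation}
where $C_1\ge1$ does not depend on $\eta$. Since $\cB_0(h)\le\int_\tz P_h\le\cB_0(h)+1/\ell$, we may enlarge $C_1$ so that for $p=0$ the recursion also holds with $\int_\tz P_h$ in place of $\cB_0(h)$. By \eqref{fourier}, there is $c_1\in(0,1)$ with $\int_\tz P_{h'}\ge c_1\int_\tz P_h$ whenever $h'\le h$. We now fix $\eta$ so that
\[
2C_1\eta^\gamma\le1,\qquad\eta\le c_1 .
\]

\begin{proof}[End of the proof of Theorem~\ref{thm2}]
By \eqref{sup}, $\cB_p(h)\le Ch^{2\gamma-2}$. Hence
\[
(C_1\eta^2)^i\,\cB_p(\eta^ih)\le C(C_1\eta^{2\gamma})^ih^{2\gamma-2}\to0\quad\text{as }i\to\infty .
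\]
We may therefore iterate \eqref{rec} indefinitely, which gives
\[
\cB_p(h)\le C_1\sum_{i\ge0}2^{-i}(\eta^ih)^{2p}\big(T_p(\eta^ih)+1\big).
\]
Sum this over $h=2^{-n}$, $n\ge n_0$. If $\sum E_j^p<\infty$, the result is finite by \eqref{lowsum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}(ii)]
Let $\kappa\notin L^2(\tz)$, and put $A_n=\int_\tz\beta_{\eta^n}^2\,\ud s>0$. By \eqref{fourier}, $\eta^{-2n}A_n\to\infty$. For large $n$ the recursion with $p=0$ reads
\[
\eta^{-2n}A_n\le C_1\big(T_0(\eta^n)+1\big)+C_1\eta^{-2n}A_{n+1}.
\]
Call $n$ good if $A_{n+1}\le A_n/(2C_1)$. Then $T_0(\eta^n)\to\infty$ along the good indices.

For all $n$ we have $A_{n+1}\ge c_1\eta^2A_n\ge\eta^3A_n$, and $A_{n+1}\ge\eta^\gamma A_n$ if $n$ is not good. If there are $G(n)$ good indices in $[1,n)$, it follows that
\[
A_1\,\eta^{3G(n)+\gamma n}\le A_n\le C\eta^{2\gamma n}.
\]
Hence $\liminf G(n)/n\ge\gamma/3$. The second inequality in \eqref{lowsum} now shows that $N(E)/|\ln E|\to\infty$.
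\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The number $p(\Sigma)$ is the infimum of all $p>0$ with $\sum E_j^p<\infty$, so the first claim follows from Theorem~\ref{thm2}. By Theorem~\ref{thm1}, $p(\Sigma)\le1/\gamma-1$. Suppose that $\sum E_j^p<\infty$ for some $p\in(0,1/\gamma-1)$. Then $\cB_p(2^{-n})$ is bounded. Taking $J=\tz$ whenever this arc is admissible, we get $\int_\tz P_h\le Ch^{2/(1+p)-2}$ for $h=2^{-n}$. By \eqref{fourier}, $\kappa\in H^{\gamma'-1}(\tz)$ for all $\gamma'<1/(1+p)$. This contradicts the assumption, since $1/(1+p)>\gamma$.
\end{proof}

\section{Proof of Theorem~\ref{thm3} and examples}\label{sec-ex}

\subsection{Proof of Theorem~\ref{thm3}}
Put $\mathfrak c=\frac12(2\sigma)!\,m_\sigma$. Fix $c_0>0$, let $l=c_0R^{\sigma-1}$, and denote by $\langle Y\rangle(s)$ the mean of $Y$ over $[s,s+l]$. Write $D(s,s')=|\Theta(s)-\Theta(s')|^2$.

By \eqref{hom} and the continuity of $\varrho$, for fixed $y_1,y_2\in\rz$,
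\[
R^{2\sigma}\big\langle D(\cdot+y_1/R,\cdot+y_2/R)\big\rangle\to|y_1-y_2|^{2\sigma}\varrho\quad\text{uniformly on }\tz .
\]
For large $R$ the left-hand side is bounded by $C_{c_0}(1+|y_1-y_2|^2)$. Indeed, for an increment $y\le1/R$ one covers the window by intervals of length $y^{1-\sigma}$ and uses \eqref{hom} with $c=1$. Longer increments are split into such steps.

With $d=1/(R\sqrt\lambda)$, the square of a mean equals the second moment minus the variance:
\[
K_\pm^2=\int_0^\infty\ee^{-y}D(s,s\pm dy)\,\ud y-\frac12\int_0^\infty\!\!\int_0^\infty\ee^{-y_1-y_2}D(s\pm dy_1,s\pm dy_2)\,\ud y_1\ud y_2 .
\]
The integral of $\ee^{-y_1-y_2}|y_1-y_2|^{2\sigma}$ equals $(2\sigma)!$. By dominated convergence we thus obtain, uniformly on $\tz$,
\begin{equation}\label{means}
R^{2\sigma}\langle W_R\rangle\to\mathfrak c\varrho,\qquad R^{2\sigma}\langle\beta_{\eta/R}^2\rangle\le C\eta^{2\sigma}+o(1).
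\end{equation}
For the second relation we used that $\beta_h(s)^2$ is half the mean of $D$ over $[s-h,s+h]^2$.

For any $Y\ge0$ and $f\in H^1(\tz)$, Fubini's theorem gives
\[
\Big|\int_\tz\big(Y-\langle Y\rangle\big)f^2\Big|\le l\int_\tz\langle Y\rangle\,|(f^2)'| .
\]
For the two potentials in \eqref{means}, the right-hand side is at most $Cc_0\big(\|\partial f\|^2+R^{-2\sigma}\|f\|^2\big)$ when $R$ is large. Given $\xi>0$, we choose first $\eps\le\xi$, then $\eta$, and then $c_0$ small enough. With $h=\eta/R$ and $R$ large, we arrive at
\[
L^+_{R,h}\ge-(1-\xi)\partial^2-R^{-2\sigma}(\mathfrak c\varrho+\xi),\qquad
L^-_{R,h}\le-(1+\xi)\partial^2-R^{-2\sigma}(\mathfrak c\varrho-\xi).
\]

Rescale $r$ by $R$. This produces operators on the fixed cylinder $(1,1+\eps)\times\tz$ with continuous potentials and the large coupling constant $R^{2-2\sigma}$. Put $x=ER^{2\sigma}$. The classical Weyl law bounds $\cN_{-E}(M^+_{R,h})$ from above and $\cN_{-E}(M^-_{R,h})$ from below by
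\[
\big(1+O(\xi)\big)\frac{\eps R^{2-2\sigma}}{4\pi}\Big(\int_\tz(\mathfrak c\varrho\pm\xi-x)_+\,\ud s+o(1)\Big).
\]
The remainder is uniform in $x\ge0$, because the counting functions are monotone in $x$ and the limit is continuous. Both counting functions vanish for $x\ge C$.

Insert these bounds into \eqref{bracket}. The terms $o(1)$ contribute $o(E^{1-1/\sigma})$, since $\sum R_i^{2-2\sigma}$ over $R_i^{2\sigma}\le C/E$ is a geometric sum. As $R^{2-2\sigma}=E^{1-1/\sigma}x^{1/\sigma-1}$, the main terms, divided by $E^{1-1/\sigma}$, are Riemann sums with step $\ln(1+\eps)$ in $\ln R$ for
\[
\frac1{4\pi}\int_\tz\int_0^\infty x^{1/\sigma-1}(\mathfrak c\varrho\pm\xi-x)_+\,\frac{\ud x}{2\sigma x}\,\ud s
=\frac\sigma{8\pi(1-\sigma)}\int_\tz(\mathfrak c\varrho\pm\xi)_+^{1/\sigma}\,\ud s .
\]
They differ from this integral by $O(\eps)$ as $E\to0^+$. Letting $\xi\to0$ proves the theorem.\qed

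\subsection{Examples}
Let $B$ be a H\"older continuous function, and let $\zeta$ be a smooth cut-off supported inside a short interval. On that interval, the frame equations with $\Theta=\zeta B$ define a spherical arc. If $\zeta B$ is small, this arc is simple, and it is geodesic near its ends. So it can be completed by a smooth arc to a simple closed curve $\Sigma$.

\emph{One singular point.} Let $B(s)=|s|^\gamma$ with $\gamma<1/2$, and let $\zeta=1$ near $0$. Then $P_h(s)\le C(h+|s|)^{2\gamma-2}$ and $\int_{-h}^hP_h\ge ch^{2\gamma-1}$. Admissible arcs satisfy $|J|^{-1}\le\int_JP_h$, so
\[
F_p(P_h)\le\Big(\int_\tz P_h\Big)^{1+2p}\le Ch^{(2\gamma-1)(1+2p)} .
\]
One arc of length $Ch^{1-2\gamma}$ centered at $0$ gives a lower bound of the same order. Hence $\cB_p(h)\asymp h^{4\gamma p+2\gamma-1}$, and $\sum E_j^p<\infty$ if and only if $p>(1-2\gamma)/(4\gamma)$.

\emph{Homogeneous roughness.} Let $\sigma\in(0,1)$ and
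\[
B(s)=\sum_{n\ge1}a_n\cos\nu_ns,\qquad\nu_n=\ee^{\sqrt n},\qquad a_n^2=\frac{\nu_n^{-2\sigma}}{2\sqrt n}.
\]
This function is H\"older continuous with every exponent below $\sigma$. We use the mean value theorem of Montgomery and Vaughan \cite{MV}. It states that the mean of $|\sum c_n\ee^{i\lambda_nt}|^2$ over any interval of length $l$ equals $\sum|c_n|^2\big(1+O(1/(l\delta_n))\big)$, where $\delta_n$ is the distance from $\lambda_n$ to the other frequencies. Here the frequencies are $\pm\nu_n$ and $\delta_n\asymp\nu_n/\sqrt n$. So the mean of $|B(t+y)-B(t)|^2$ equals
\[
\sum_na_n^2(1-\cos\nu_ny)+O\big(l^{-1}y^{\min\{2,1+2\sigma\}}\ln^2y\big).
\]
For $l=cy^{1-\sigma}$ the error is $o(y^{2\sigma})$. The main term is a Riemann sum, and it is asymptotic to $c_\sigma y^{2\sigma}$ with $c_\sigma=\int_0^\infty(1-\cos\nu)\nu^{-1-2\sigma}\,\ud\nu$. Thus \eqref{hom} holds with $\varrho=c_\sigma\zeta^2$.

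\section{The essential spectrum}

We saw in Section~\ref{sec-up} that there is no essential spectrum below $\eps_0$. To finish the proof of Theorem~\ref{thm1}, fix $\lambda\ge0$, a small $\eps$, and a non-zero function $\zeta\in C_c^\infty(1,1+\eps)$. In the coordinates of Section~\ref{sec-red}, with $h=1/R$, define $u_R$ by
\[
U=\chi\,\varphi(\tau)f(r),\qquad f(r)=\zeta(r/R)\cos(\sqrt\lambda\,r).
\]
On the support of $u_R$, the Jacobian \eqref{jac} is $1+o(1)$ and the mixed coefficients in \eqref{grad} are $o(1)$. Let $\widetilde u\in\cD(\fh)$ have form norm one, and let $\widetilde U$ be its expression in coordinates. Then
\begin{multline*}
\fh[u_R,\widetilde u]-(\eps_0+\lambda)\langle u_R,\widetilde u\rangle\\
=\int\Big(\langle U_r,\widetilde U_r\rangle-\lambda\langle U,\widetilde U\rangle+\fa[U,\widetilde U]\Big)\,r\,\ud r\,\ud s+o(1)\|u_R\| .
\end{multline*}
The integral is $o(1)\|u_R\|$ as well. This follows from $r^{-1}(rf')'+\lambda f=O(1/R)$, from $A\varphi=0$, and from \eqref{agmon}. All these estimates are uniform in $\widetilde u$. Thus $H-\eps_0-\lambda$ has no bounded inverse as a map from $\cD(\fh)$ to its dual, so $\eps_0+\lambda$ lies in the spectrum of $H$. The spectrum therefore contains $[\eps_0,\infty)$, and this half-line is the essential spectrum.

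\begin{thebibliography}{DOBR}

\bibitem[BEL]{BEL}
J.~Behrndt, P.~Exner, and V.~Lotoreichik, \emph{Schr\"odinger operators with $\delta$-interactions supported on conical surfaces}, J. Phys. A \textbf{47} (2014), 355202.

\bibitem[DOBL]{DOBL}
M.~Dauge, Y.~Lafranche, and T.~Ourmi\`eres-Bonafos, \emph{Dirichlet spectrum of the Fichera layer}, Integr. Equ. Oper. Theory \textbf{90} (2018), 60.

\bibitem[DOBR]{DOBR}
M.~Dauge, T.~Ourmi\`eres-Bonafos, and N.~Raymond, \emph{Spectral asymptotics of the Dirichlet Laplacian in a conical layer}, Comm. Pure Appl. Anal. \textbf{14} (2015), 1239--1258.

\bibitem[DE]{DE}
P.~Duclos and P.~Exner, \emph{Curvature-induced bound states in quantum waveguides in two and three dimensions}, Rev. Math. Phys. \textbf{7} (1995), 73--102.

\bibitem[EKP]{EKP}
S.~Egger, J.~Kerner, and K.~Pankrashkin, \emph{Attractive conical surfaces create infinitely many bound states}, arXiv:1908.02554 (2019).

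\bibitem[EKL]{EKL}
P.~Exner, S.~Kondej, and V.~Lotoreichik, \emph{Asymptotics of the bound state induced by $\delta$-interaction supported on a weakly deformed plane}, J. Math. Phys. \textbf{59} (2018), 013501.

\bibitem[EKr]{EKr}
P.~Exner and D.~Krej\v{c}i\v{r}\'{\i}k, \emph{Bound states in mildly curved layers}, J. Phys. A \textbf{34} (2001), 5969--5985.

\bibitem[ET]{ET}
P.~Exner and M.~Tater, \emph{Spectrum of Dirichlet Laplacian in a conical layer}, J. Phys. A \textbf{43} (2010), 474023.

\bibitem[J]{J}
P.~W.~Jones, \emph{Rectifiable sets and the traveling salesman problem}, Invent. Math. \textbf{102} (1990), 1--15.

\bibitem[KK]{KK}
D.~Krej\v{c}i\v{r}\'{\i}k and J.~K\v{r}\'{\i}\v{z}, \emph{Bound states in soft quantum layers}, Publ. RIMS Kyoto Univ. \textbf{60} (2024), 741--766.

\bibitem[LOB]{LOB}
V.~Lotoreichik and T.~Ourmi\`eres-Bonafos, \emph{On the bound states of Schr\"odinger operators with $\delta$-interactions on conical surfaces}, Comm. Partial Differential Equations \textbf{41} (2016), 999--1028.

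\bibitem[MV]{MV}
H.~L.~Montgomery and R.~C.~Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

\bibitem[NW]{NW}
Yu.~Netrusov and T.~Weidl, \emph{On Lieb--Thirring inequalities for higher order operators with critical and subcritical powers}, Comm. Math. Phys. \textbf{182} (1996), 355--370.

\bibitem[OBP]{OBP}
T.~Ourmi\`eres-Bonafos and K.~Pankrashkin, \emph{Discrete spectrum of interactions concentrated near conical surfaces}, Appl. Anal. \textbf{97} (2018), 1628--1649.

\end{thebibliography}
\end{document}
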